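\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumerate}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\GATE}{\textnormal{\textsc{Gate}}}
\newcommand{\PLAN}{\textnormal{\textsc{Plan}}}
\newcommand{\cost}{\operatorname{cost}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Tight Bounds for Online Scheduling to Minimize Max Flow Time on Parallel Machines with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ jobs of various types are released over time and must be processed on $m$ identical machines, each of which needs $s$ time units to change from one type to another.
The objective is the maximum flow time.
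On one machine, a constant competitiveness is possible if job sizes are revealed on arrival (Divakaran and Saks), and the best greedy-like algorithm is $\Theta(\sqrt n)$-competitive if they are not (M\"acker et al.).

We determine the best competitiveness of arbitrary deterministic algorithms on parallel machines.
For clairvoyant algorithms it is $\Theta((n/m)^{1/3})$ for every $m\ge2$.
For non-clairvoyant algorithms it is $\Theta((n/m)^{1/2})$ for every $m\ge3$.
Thus a second machine already rules out a constant competitiveness, and from three machines on, knowing the job sizes is worth a polynomial factor.
Randomized algorithms are subject to a lower bound of $\Omega((n/m)^{1/4})$.
With speed $1+\varepsilon$, the best clairvoyant competitiveness is $\Theta(1/\sqrt\varepsilon)$.
\end{abstract}

\section{Introduction}
A machine that serves several types of jobs often has to be reconfigured between them.
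A server may have to load other data, and a production line may need other tools.
The scheduler then faces a conflict.
Long batches of one type save setups, but they keep the jobs of other types waiting.
The maximum flow time \cite{bender}, which is the longest time from the release of a job to its completion, is sensitive to both effects.

The online theory of this problem concerns a single machine.
Divakaran and Saks \cite{saks} gave an $O(1)$-competitive algorithm that knows the size of a job on arrival.
M\"acker, Malatyali, Meyer auf der Heide and Riechers \cite{maecker} asked what remains possible without this knowledge.
They proved a tight bound of $\Theta(\sqrt n)$ for a restricted class of greedy-like algorithms.
Servers and production lines usually come in pools, and without setups the step to $m$ machines costs only a constant factor.
This raises two questions.
Is a constant competitiveness possible on parallel machines with setups?
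And does it matter whether job sizes are known, once all algorithms are admitted?

We answer both questions with matching upper and lower bounds.
Section~\ref{sec:model} fixes the model.
In Section~\ref{sec:nc} we show that the best non-clairvoyant competitiveness is $\Theta(\sqrt{n/m})$ for $m\ge3$.
Here the square root is a barrier for every deterministic algorithm.
Section~\ref{sec:cl} contains our main result: the best clairvoyant competitiveness is $\Theta((n/m)^{1/3})$ for $m\ge2$.
Its lower bound needs only unit jobs and unit setups.
Section~\ref{sec:speed} derives the corresponding bounds for slightly faster machines.

\section{Model \& Notions}\label{sec:model}
We use the model of \cite{maecker} with $m$ identical machines.
Job $j$ has a size $p_j>0$, a release time $r_j\ge0$ and a type.
A machine can process a job only while it is configured for the job's type.
Configuring it takes a \emph{setup} of length $s>0$.
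Neither jobs nor setups can be interrupted.
The first job is released at time $0$, when all machines are unconfigured.
The flow time of a job is its completion time minus $r_j$.
We write $F$ for the maximum flow time of the algorithm under consideration and $F^*$ for the optimum.
Note that $F^*\ge s$ and $F^*\ge p_j$ for all $j$.
The problem is invariant under scaling, so we do not normalize the sizes.

A \emph{batch} is a maximal sequence of jobs that one machine processes with no setup in between.
Its setup is the last one before its first job.
All time that a machine spends neither on a job nor on the setup of a batch counts as \emph{idle} time.

\paragraph*{Online Algorithms}
An online algorithm learns of a job and its type at the release time.
In particular, it cannot set up for a type of which it has seen no job.
A \emph{clairvoyant} algorithm also learns $p_j$ at time $r_j$.
A \emph{non-clairvoyant} one learns it only when the job completes \cite{motwani}.
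Algorithms know neither $n$ nor $F^*$.
They are deterministic unless stated otherwise, and their running time is not restricted.

\paragraph*{Quality Measure}
An algorithm is $\rho$-competitive if $F\le\rho F^*$ on every instance with at most $n$ jobs.
Here $\rho$ may depend on $n$ and $m$, and we assume $n\ge m$.
All hidden constants are absolute.
Our upper bounds allow the optimum to perform a setup before the release of the jobs it serves.
Our lower bounds make no use of this.

\section{Related Work}
The closest results are the two on a single machine mentioned above.
The algorithm of Divakaran and Saks \cite{saks} also handles type-dependent setup times, and they show the offline problem to be NP-hard.
Besides their worst-case bounds, M\"acker et al.\ \cite{maecker} prove a polylogarithmic smoothed competitiveness.
Their lower bound, which generalizes an instance from \cite{saks}, repeats a phase in which the algorithm loses time that it can never recover.
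We use the same outer scheme, but our phases have to defeat all algorithms.

On parallel machines with setups, the makespan is well understood.
A clairvoyant competitiveness arbitrarily close to $4$ is achieved in \cite{wads}.
Kawase, Makino, Phan and Sumita \cite{kawase} give tight bounds for unknown job sizes in several batching models.
One of their algorithms is $O(\sqrt{n/m})$-competitive for the makespan and limits batches to about $\sqrt{n/m}$ jobs.
We borrow this limit in Section~\ref{sec:nc}.
We are not aware of earlier competitive bounds for the maximum flow time with setups on more than one machine.

Without setups, FIFO is $(3-2/m)$-competitive on identical machines \cite{bender,mastrolilli}.
Bansal and Cloostermans \cite{bansal} obtain a constant on related machines, and Anand et al.\ \cite{anand} treat unrelated machines with extra speed.
For a routing problem with the same objective, Guo et al.\ \cite{guo} obtain a constant for several uncapacitated vehicles on trees.

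Finally, our clairvoyant algorithm repeatedly optimizes over a short horizon and adds a terminal cost.
This is the standard principle of receding horizon control \cite{mayne}; see \cite{lin} for a discussion in the context of switching servers on and off.
Our contribution here is a terminal cost under which the algorithm matches the overhead of the optimum up to a small additive term, with no constant factor lost.

\section{A Non-Clairvoyant Online Algorithm}\label{sec:nc}
Algorithm~\ref{alg:gate} describes \GATE.
It always serves the oldest waiting job and adds further jobs of the same type.
It admits only jobs that have waited at least half as long, so that young jobs cannot displace too many old ones.
Let $n(t)$ be the number of jobs released by time $t$.

\begin{algorithm}[ht]
Whenever a machine is free at a time $t$ and some released job is unassigned:
\begin{enumerate}[(1)]
\item Let the \emph{leader} $j$ be an unassigned job with the smallest release time.
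\item Starting with $j$, collect the unassigned jobs of its type that were released by time $(r_j+t)/2$, oldest first. Stop early if there are $\lceil\sqrt{n(t)/m}\rceil$ of them. In this case the batch is \emph{full}.
\item Assign these jobs to the machine, which performs a setup and processes them.
\end{enumerate}
\caption{Description of \GATE}\label{alg:gate}
\end{algorithm}

\subsection{Basic Properties of \GATE}
Let $K=\lceil\sqrt{n/m}\rceil$ and $\theta=4KF^*$.
A batch takes at most $2KF^*$ time, including its setup.
As long as leaders wait for a long time, \GATE{} needs few setups beyond those of an optimal schedule \OPT.

\begin{proposition}\label{prop:gate}
Consider a set of batches of \GATE{} whose leaders waited at least $\theta$ before being assigned.
If \OPT{} processes all their jobs within an interval $H$, then these batches and their setups take total time at most $m(|H|+|H|/K+3KF^*)$.
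\end{proposition}
\begin{proof}
Let the jobs have total size $w$ and lie in $N^*$ batches of \OPT.
On each machine, all but the first of these batches have their setup in $H$.
Hence $w+sN^*\le m|H|+ms$.

If the $i$-th released job lies in a full batch, this batch has at least $\sqrt{i/m}$ jobs.
So there are at most $\sum_{i\le n}\sqrt{m/i}\le2mK$ full batches.

A batch in our set that is not full takes all unassigned jobs of its type released up to $\theta/2$ after its leader.
Thus the leaders of such batches of one type are released more than $\theta/2$ apart.
A batch of \OPT{} containing $k\ge2$ of them covers a part of $H$ of length at least $(k-1)\theta/2-F^*\ge(k-1)KF^*$.
So at most $N^*+m|H|/(KF^*)$ batches in our set are not full.
Adding up and using $s\le F^*$ proves the claim.
\end{proof}

\subsection{Competitiveness}
\begin{theorem}\label{th:gate}
\GATE{} is $36\lceil\sqrt{n/m}\rceil$-competitive.
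\end{theorem}
\begin{proof}
Let $a_j$ be the time at which job $j$ is assigned.
Consider a job released at $r$ and assigned at $t_1=r+W$, where $W>\theta$.
Let $t_0$ be the left end of the connected component of $\bigcup_j[r_j+\theta,a_j]$ that contains $t_1$.
All machines are busy during $[t_0,t_1)$, and every leader chosen in this period has waited at least $\theta$.
Such a leader is released by time $r$.
By the choice of $t_0$, no job assigned in this period is released before $t_0-\theta$.
Hence \OPT{} processes all these jobs within $H=[t_0-\theta,\,r+W/2+F^*]$, and
\[|H|\le t_1-t_0-W/2+5KF^*.\]
Batches formed before $t_0$ end by $t_0+2KF^*$.
Proposition~\ref{prop:gate} therefore gives $t_1-t_0\le|H|+|H|/K+5KF^*$.
Together, $W/2\le10KF^*+|H|/K$.
Since all machines are busy, $t_1-t_0\le2nF^*/m\le2K^2F^*$, and so $|H|/K\le7KF^*$.
Thus $W\le34KF^*$, and the job completes at most $2KF^*$ later.
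\end{proof}

We now show that no deterministic algorithm does better.
A machine can find out how heavy a type is only by setting up for it.
The adversary makes all machines run out of work at the same moment, so that they must choose among new types blindly.

\begin{theorem}\label{th:nclb}
Let $m\ge3$ and let $C\ge1$ be an integer.
For every non-clairvoyant algorithm there is an instance with $F^*\le3$ and $F>C$ that has at most $256mC^2$ jobs, all released before time $128C^2$.
In particular, the competitiveness is $\Omega(\sqrt{n/m})$.
\end{theorem}
\begin{proof}
Let $s=2$, $z=2C+1$, $T=3C+5$ and $q=\lfloor m/3\rfloor$.
The instance consists of $E=16C$ consecutive episodes of length $T$, each with its own types.
We measure time from the start of the episode.
While a type is active, it releases two jobs at every integer time.
Jobs have size $1/2$ unless stated otherwise.
We describe a reference schedule along with the instance.
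\begin{itemize}
\item At time $0$, $m$ \emph{early} types become active.
Let $\ell_\tau$ be the time at which the algorithm first starts a job of the early type $\tau$, or $C$ if that is smaller.
The type is active at times $0,\dots,n_\tau-1$, where $n_\tau=z-\lfloor\ell_\tau\rfloor\ge C+1$.
The reference schedule gives it one machine, which becomes free at time $n_\tau+2\in[C+3,z+2]$.
\item Group the reference machines into $q$ triples and $m-3q$ single machines.
When a single machine becomes free, a new \emph{late} type becomes active for it.
If the machines of a triple become free at $u_1\le u_2\le u_3$, a \emph{pair} of late types becomes active, one at $u_1$ and one at $u_2$.
One type of the pair is \emph{heavy}: its jobs released from $u_3$ on have size $1$, and it also gets the third machine.
All late types stay active through time $T-3$.
\item A pair is \emph{probed} if the algorithm starts one of its jobs before time $z+2$.
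At that moment its heavy type is fixed arbitrarily.
Let $c_\tau$ be the number of setups for the late type $\tau$ that the algorithm begins in $[z,z+2)$.
For a pair that is not probed, the adversary decides at time $z+2$ and makes a type with the smaller $c_\tau$ heavy.
\end{itemize}
Releases do not depend on which type is heavy, so these choices are consistent with all that the algorithm has seen.
The reference schedule processes the jobs released at time $i$ during $[i+2,i+3]$.
It never idles and finishes the episode at time $T$.
Hence $F^*\le3$, and the bounds on the size of the instance are immediate.

Suppose that $F\le C$.
Let the \emph{need} of a type be $2$ if it is heavy and $1$ otherwise.
This is its number of batches in the reference schedule.
For a late type, the algorithm has at least that many batches containing a job released at $z+2$ or later.
Indeed, for a heavy type these jobs have total size $2C$ and must be processed within $[2C+3,4C+2]$.
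Call the number of batches of a type minus its need its \emph{excess}.
The algorithm finishes by absolute time $ET+C$, while the jobs and needed setups take total time $mET$.
Therefore
\begin{equation}\label{eq:budget}
\text{total excess}+\text{total idle time in }[0,ET+C]\ \le\ mC .
\end{equation}

Fix an episode.
Let $X'$ and $X''$ be the total excess of its early and late types, and let $I$ be the idle time during the episode.
An early type with only one batch occupies its machine from $\ell_\tau\le C$ until at least $\ell_\tau+n_\tau\in[z,z+1)$.
So different such types use different machines.
Call such a machine \emph{regular} if it idles for less than one time unit in $[0,z+2]$.
At most $X'+I$ machines are not regular.
Every regular machine begins the setup of its next batch in $[z,z+2)$.
This batch belongs to the present episode, since older jobs are finished by time $C$.
At most $X'$ of these batches have an early type.
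Hence
\begin{equation}\label{eq:clow}
\textstyle\sum_\tau c_\tau\ge m-2X'-I .
\end{equation}

Let $\pi$ be the number of probed pairs.
For each of them choose a batch that starts a job before $z+2$.
No such batch lies on a regular machine.
On any other machine, at most one of them contains a job released at $z+2$ or later.
Each remaining one contributes to the excess of its type.
Thus $\pi\le X'+X''+I$.

For a late type let $v_\tau$ be its excess plus the number of its $c_\tau$ setups that count as idle time.
Then $c_\tau$ is at most the need plus $v_\tau$, and $\sum_\tau v_\tau\le X''+I/2$.
In a pair $\tau,\tau'$ that is not probed and has $\tau'$ heavy, $c_\tau+c_{\tau'}\le2c_\tau\le2+2v_\tau$.
In a probed pair, $c_\tau+c_{\tau'}\le3+v_\tau+v_{\tau'}$.
The type of a single machine has $c_\tau\le1+v_\tau$.
Summing up,
\[\textstyle\sum_\tau c_\tau\le m-q+\pi+2X''+I\le m-q+X'+3X''+2I .\]
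With \eqref{eq:clow} we get $X'+X''+I\ge q/3\ge m/15$.
Over $16C$ episodes this contradicts \eqref{eq:budget}.
\end{proof}

\section{A Clairvoyant Online Algorithm}\label{sec:cl}
In this section we present the algorithm \PLAN{} and show that its competitiveness of $O((n/m)^{1/3})$ is optimal.
For now, \PLAN{} is given an integer $K\ge4$ and a number $f\ge2s$ such that the jobs can be scheduled with maximum flow time at most $f/2$.
Let $L=Kf$.

The idea is as follows.
\PLAN{} works in rounds of length $\Theta(L)$ and stays a few rounds behind the input (Section~\ref{sec:part}).
If it lost one setup per machine and round, we would only recover the bound $\sqrt{n/m}$.
We need a loss smaller by a factor of $K$, and there are two obstacles.
First, the machines must be configured well at the end of a round, although the optimum is unknown.
We achieve this by a value function that depends only on the next $L$ time units of the input (Sections~\ref{sec:plans} and~\ref{sec:join}).
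Second, the queues of the machines drift apart.
Three setups remove an imbalance of $\Omega(L)$, so we can charge imbalance at a price of only $O(s/L)$ per unit (Section~\ref{sec:comp}).

\subsection{Partitioning of the Instance}\label{sec:part}
Whenever two consecutive release times of a type differ by more than $f$, we regard the later jobs as belonging to a new type.
A schedule for the new types is also one for the old types.
A type \emph{begins} at its first release time and \emph{ends} at its last one.
The algorithm notices an end after $f$ time units.
Unconfigured machines are treated as configured for a dummy type without jobs that began at $-\infty$.

\begin{proposition}\label{prop:opt}
The new instance has a schedule \OPT{} with maximum flow time at most $f$ in which every setup is directly followed by a job that is already released when the setup begins.
The jobs released in an interval of length $f$ have total size at most $2mf$ and belong to at most $3mf/s$ types.
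\end{proposition}
\begin{proof}
Take a schedule with maximum flow time at most $f/2$.
Two jobs that were separated by the splitting are processed more than $f/2\ge s$ apart, so there is room for the new setups.
Move the setup of each batch directly in front of its first job, drop all other setups, and delay everything by $s$.
This gives \OPT.
It processes the jobs in question within an interval of length $2f$.
On each machine, all but one of their batches have their setup in this interval.
Hence there are at most $m+2mf/s\le3mf/s$ such batches.
\end{proof}

Call a time $t$ \emph{good} if no type ends in $[t-f,t+2L)$ or some type ends in $[t+2L,t+5L]$.
If $t$ is not good, then $t+3L$ satisfies the first condition.
Let $t_0$ be the first release time minus $3L$, which is good.
Let $t_{i+1}=t_i+6L$ if this time is good, and $t_{i+1}=t_i+9L$ otherwise.
\emph{Round} $i$ is the interval $[t_i,t_{i+1})$.
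Every round starts at a good time.

\subsection{Plans and the Value of a State}\label{sec:plans}
A \emph{state} at time $t$ is a pair $\sigma=(y,D)$.
Here $y$ assigns to each machine a type that began before $t$, and $y_\tau$ denotes the number of machines with type $\tau$.
The set $D$ contains all jobs released before $t-f$, and only jobs released before $t$.
The state $\sigma^*_t$ of \OPT{} consists of the type of the last setup begun before $t$ on each machine and of the jobs started before $t$.

A \emph{plan} for a round $[t,t')$ leads from a state $(y,D)$ at $t$ to a state $(y',D')$ at $t'$.
It gives each machine a sequence of setups and jobs, without starting times.
The sequences must be executable from the configuration $y$, contain each job of $D'\setminus D$ once and no other job, and end in the configuration $y'$.
Only types that began before $t'$ may be set up.
If the plan has $N$ setups and the sequence of machine $h$ has total length $\lambda_h$, we define its \emph{imbalance} and its \emph{cost} by
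\[B=\sum_h|\lambda_h-(t'-t)|,\qquad \cost=s\Bigl(N+\frac B{4L}\Bigr).\]

To define the value of a state at time $t$, let $w_\tau(J)$ be the total size of the jobs of type $\tau$ with $r_j-t\in J$.
For an integer $k\ge1$ put
\[G^-_\tau(k)=\max_{0\le a\le L}\bigl(w_\tau([0,a])-ka\bigr),\qquad
G^+_\tau(k)=\max_{0\le a\le L}\bigl(w_\tau([a,L])-k(L-a)\bigr),\]
and $G_\tau=G_\tau^-+G_\tau^+$.
These numbers measure how far $k$ machines fall short on a prefix and on a suffix of the next $L$ time units.
They are non-negative, and $0\le G_\tau(k)-G_\tau(k+1)\le2L$.
Using brackets for indicators, the \emph{value} of $(y,D)$ is
\[V_t(y,D)=s\sum_\tau\Bigl(\bigl[y_\tau=0\text{ and $\tau$ has a job outside }D\bigr]+\frac{G_\tau(\max\{y_\tau,1\})}{2L}\Bigr),\]
where the sum is over the types that began before $t$.
It is non-increasing in every $y_\tau$.
The job sets of two states differ only in jobs released in $[t-f,t)$.
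By Proposition~\ref{prop:opt}, any two states at time $t$ therefore satisfy
\begin{equation}\label{eq:range}
|V_t(\sigma)-V_t(\tilde\sigma)|=O(mf).
\end{equation}

Algorithm~\ref{alg:plan} describes \PLAN.
Each machine works off a queue of setups and jobs, and $q_h$ denotes the remaining length of the queue of machine $h$.
Everything that step $i$ uses, including $t_{i+1}$ and $V_{t_{i+1}}$, is known at time $t_i+12L$.

\begin{algorithm}[ht]
Let $P=13L$ and let $\sigma_0$ be the state with unconfigured machines and $D=\emptyset$.
Perform step $i=0,1,\dots$ at time $t_i+12L$:
\begin{enumerate}[(1)]
\item Choose a state $\sigma_{i+1}$ and a plan for round $i$ from $\sigma_i$ to $\sigma_{i+1}$ that minimize $\cost+V_{t_{i+1}}(\sigma_{i+1})$. Append its sequences to the queues.
\item While $\max_hq_h-\min_hq_h\ge8P$, perform a \emph{transfer}: take the shortest suffix of whole jobs and setups with length at least $P$ from a longest queue, and append it to a shortest queue. Add at most three setups, one in front of the suffix and one at the end of each of the two queues, so that both queues again end with the types given by $\sigma_{i+1}$.
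\end{enumerate}
\caption{Description of \PLAN}\label{alg:plan}
\end{algorithm}

\subsection{Joining the Optimal Schedule}\label{sec:join}
We show that from any state there is a plan that joins \OPT{} within one round, and that the difference in value pays for this.
Fix a round, shift time so that it is $[0,t')$, and fix a state $(y,D)$ at time $0$.
Let $\sigma^*_0=(x,D^*)$.

A \emph{visit} of \OPT{} is the part of one machine's schedule from the beginning of a setup to the beginning of the next one.
It has the type of the former setup.
The time before the first setup is a visit of the dummy type.
On each machine, the last visit begun before $0$ is \emph{initial} and the last one begun before $t'$ is \emph{final}.
We consider these and the visits between them, and cut their intervals to $[0,t']$.
A visit \emph{contains} the jobs and the setup that start in it during the round.

We modify the visits so that exactly $y_\tau$ visits of type $\tau$ are initial.
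Types that begin at time $0$ or later are left alone.
For any other type $\tau$, let $u_\tau$ and $u^*_\tau$ indicate whether it has a job outside $D$ and outside $D^*$, respectively.
Write $\bar x=\max\{x_\tau,1\}$, $\bar y=\max\{y_\tau,1\}$ and $d=|\bar x-\bar y|$.
\begin{enumerate}[(M1)]
\item Choose an \emph{anchor}.
If $x_\tau\ge1$, it is an initial visit of $\tau$ that ends last.
If $x_\tau=0$ and $u^*_\tau=1$, it is the first visit of $\tau$.
This visit begins by time $2f$, because some job of $\tau$ outside $D^*$ is released by time $f$.
Otherwise the anchor is a new empty visit with interval $[0,0]$.

If $y_\tau\ge1$, \emph{make the anchor initial}, that is, extend its interval back to $0$ and remove its setup, if any.
If $y_\tau=0$, declare it non-initial and let it contain a setup exactly if $u_\tau=1$.
In all cases, the number of setups changes by $u_\tau[y_\tau=0]-u^*_\tau[x_\tau=0]$.
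\item If $\bar y>\bar x$, let $\delta_1\le\dots\le\delta_d$ be the starting times of the first $d$ non-initial visits of $\tau$ other than the anchor.
Use $\infty$ for missing ones.
Let $c$ of these times be smaller than $L+f$.
Make these $c$ visits initial, and add $d-c$ empty initial visits with interval $[0,0]$.
Put $\Delta_\tau=-c$ and $S_\tau=\delta_1+\dots+\delta_c$.
\item If $\bar y<\bar x$, let $\delta_1\le\dots\le\delta_d$ be the end times of the $d$ initial visits of $\tau$, other than the anchor, that end first.
Delete those with $\delta_i<L$ and move their jobs to the anchor.
Declare the other $c$ of them non-initial and give each a setup.
Put $\Delta_\tau=c$ and $S_\tau=\sum_{i:\delta_i<L}\delta_i$.
\item Remove the jobs of $\tau$ in $D\setminus D^*$, and add those in $D^*\setminus D$ to the anchor.
\end{enumerate}
If $\bar x=\bar y$, put $\Delta_\tau=S_\tau=0$.
Thus $\Delta_\tau$ is the change in the number of setups in (M2) and (M3), and $S_\tau$ is the change in the intervals.
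The next lemma says that $G_\tau$ pays for both.
Let $I_\tau$ be the idle time of \OPT{} within the visits of $\tau$ during the round.

\begin{lemma}\label{le:type}
For every type $\tau$ that began before time $0$,
\[\Delta_\tau+\frac{S_\tau}{2L}\le\frac{G_\tau(\bar y)-G_\tau(\bar x)}{2L}+\frac{(x_\tau+y_\tau)f+I_\tau}{L}.\]
\end{lemma}
\begin{proof}
We omit the index $\tau$.
The claim is trivial if $\bar x=\bar y$.
Otherwise $\max\{\bar x,\bar y\}\le x+y$.

\emph{Case $\bar y>\bar x$.}
At a time $\vartheta<\delta_d$ in the round, \OPT{} has at most $\bar x+|\{i:\delta_i\le\vartheta\}|$ machines on $\tau$.
We first claim
\begin{equation}\label{eq:a1}
G^-(\bar x)-G^-(\bar y)\le cL+\bar yf .
\end{equation}
If $c=d$, this follows from the definition of $G^-$.
If $c<d$, at most $\bar x+c$ machines serve $\tau$ before time $L+f$.
Hence $w([0,a])\le(\bar x+c)(a+f)$ for all $a\le L$, which gives $G^-(\bar x)\le cL+\bar yf$.

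Next we claim
\begin{equation}\label{eq:a2}
G^+(\bar x)-G^+(\bar y)\le\bar xf+\sum_{i\le c}(L+f-\delta_i).
\end{equation}
Let $a$ attain $G^+(\bar x)$ and let $b=\min\{L,\delta_d-f\}$.
If $b\le a$, using $a$ for $G^+(\bar y)$ bounds the left side by $d(L-a)$.
This is zero if $a=L$.
Otherwise $c=d$ and $L-a\le L+f-\delta_i$ for all $i$.

If $b>a$, using $b$ bounds the left side by $w([a,b))-\bar x(b-a)+d(L-b)$.
\OPT{} processes the jobs released in $[a,b)$ within $[a,b+f]$, and $b+f\le\delta_d$.
So the left side is at most
\[\bar xf+\sum_{i\le d}\bigl(\max\{b+f-\delta_i,0\}+L-b\bigr).\]
For both possible values of $b$, this is the right side of \eqref{eq:a2}.
Adding \eqref{eq:a1} and \eqref{eq:a2} gives $G(\bar x)-G(\bar y)\le2cL-S+2\bar yf$, as required.

\emph{Case $\bar y<\bar x$.}
At a time $\vartheta<\delta_d$, at least $\bar y+|\{i:\delta_i>\vartheta\}|$ initial visits of $\tau$ are running.
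After time $f$ they process jobs, apart from idle time $I$ in total.
A job processed at time $\vartheta$ was released in $[\vartheta-f,\vartheta]$.

Let $a$ attain $G^-(\bar x)$ and let $b=\min\{L,\delta_d\}$.
If $b\le a$, then $G^-(\bar y)-G^-(\bar x)\ge da\ge\sum_i\min\{\delta_i,L\}$.
If $b>a$, counting the work processed between $a+f$ and $b$ gives
\[w((a,b])\ge\bar y(b-a)+\sum_i\max\{\min\{\delta_i,L\}-a,0\}-\bar xf-I,\]
and using $b$ for $G^-(\bar y)$ gives $G^-(\bar y)-G^-(\bar x)\ge da+w((a,b])-\bar y(b-a)$.
Since $\sum_i\min\{\delta_i,L\}=S+cL$, in both situations
\begin{equation}\label{eq:b1}
G^-(\bar y)-G^-(\bar x)\ge S+cL-\bar xf-I .
\end{equation}
Finally,
\begin{equation}\label{eq:b2}
G^+(\bar y)-G^+(\bar x)\ge cL-\bar xf-I .
\end{equation}
For $c=0$ this holds by monotonicity.
For $c>0$, at least $\bar y+c\le\bar x$ initial visits run throughout $[0,L]$.
Let $a$ attain $G^+(\bar x)$, and use $0$ for $G^+(\bar y)$.
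Then the left side is at least
\[w([0,a))+\bar x(L-a)-\bar yL\ge(\bar y+c)(a-f)-I+(\bar y+c)(L-a)-\bar yL\ge cL-\bar xf-I.\]
Adding \eqref{eq:b1} and \eqref{eq:b2} completes the proof.
\end{proof}

The modified visits no longer fit on $m$ machines at their original times.
We link them anew and show that the resulting imbalance is covered by the terms $S_\tau$.

\begin{lemma}\label{le:join}
Let $[t,t')$ be a round in which \OPT{} begins $N^*$ setups and has idle time $I$.
For every state $\sigma$ at $t$, there is a plan from $\sigma$ to some state $\sigma'$ with
\[\cost+V_{t'}(\sigma')-V_{t'}(\sigma^*_{t'})\le V_t(\sigma)-V_t(\sigma^*_t)+sN^*+\frac I2+\frac{6ms}K .\]
\end{lemma}
\begin{proof}
Let $t=0$, apply (M1)--(M4), and put $S=\sum_\tau S_\tau$.
Now $y_\tau$ visits of each type $\tau$ are initial, and the $m$ final visits are the same as before.
The visits contain exactly the jobs outside $D$ that \OPT{} starts before $t'$.
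A non-initial visit has a setup unless it is an anchor with $u_\tau=0$, in which case it is empty.

\emph{Loads.}
The \emph{load} of a visit is the total length of what it contains.
Its \emph{error} is the absolute difference between its load and the length of its interval.
Before the modification, the errors sum to at most $I+mf$, since a job or setup can overhang at each end of the round.
The modification adds the following amounts.
\begin{itemize}
\item Extending anchors adds at most $2mf$.
\item Extending and deleting visits in (M2) and (M3) adds at most $S$.
\item Step (M4) adds at most $2mf$ by Proposition~\ref{prop:opt}.
\item Adding and removing setups adds at most $4ms+3mf\le5mf$.
Indeed, (M2) and (M3) affect at most $2m$ setups.
Step (M1) affects at most $2m$ types with $x_\tau+y_\tau\ge1$, and otherwise only types with a job released in $[-f,0)$.
\end{itemize}
So the total error is at most $I+S+10mf$.

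\emph{Linking.}
Let $M(\vartheta)$ be the number of intervals that contain $\vartheta$.
Originally $M=m$ almost everywhere, so now $\int_0^{t'}|M-m|\le S+2mf$.
There are equally many non-final and non-initial visits.
Match the end times of the former with the starting times of the latter in sorted order.
At almost every $\vartheta$, the numbers of these ends and starts up to $\vartheta$ differ by $|M(\vartheta)-m|$.
Hence the distances between matched times sum to $\int_0^{t'}|M-m|$.

The matching arranges the visits into $m$ paths, each from an initial to a final visit, and possibly some cycles.
Along a path, the interval lengths and the signed distances sum to $t'$.
Along a cycle they sum to $0$.
Therefore the deviations of the path loads from $t'$ and the loads of the cycles together amount to at most
\begin{equation}\label{eq:imb}
I+2S+12mf .
\end{equation}
Give each path to a machine whose type in $y$ is that of its initial visit.

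\emph{Cycles.}
If some path has at least two visits, we insert all cycles after its first visit.
This needs no further setup.

Otherwise all final visits are now initial, so in \OPT{} they began before $L+f\le2L$.
Thus every job that \OPT{} starts in $[2L,t')$ lies in a final visit.
We use that time $0$ is good.
\begin{itemize}
\item Suppose that no type ends in $[-f,2L)$, and consider a type with a job in our plan.
It ends at $2L$ or later.
Either it begins at $2L$ or later, or it releases a job in $[2L,2L+f)$.
In both cases it has a final visit.
We move all jobs from the cycles to final visits of their types and discard the cycles.
\item Suppose that some type ends in $[2L,5L]$.
Its last job lies in a final visit, whose machine idles from $5L+f$ to $t'\ge6L$.
So $I\ge L-f$.
We put all cycles at the front of one sequence and restore that machine's type by one more setup.
\end{itemize}
Let $\eta\in\{0,1\}$ count this last setup, so that $\eta\le I/(L-f)$.
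In every case \eqref{eq:imb} shows $B\le I+2S+13mf$.

\emph{Cost.}
The plan has at most $N^*+\eta+\sum_\tau(u_\tau[y_\tau=0]-u_\tau^*[x_\tau=0]+\Delta_\tau)$ setups.
Summing Lemma~\ref{le:type} over the types gives
\[\cost\le V_t(\sigma)-V_t(\sigma_t^*)+sN^*+\frac{s(2mf+I)}L+\frac{s(I+13mf)}{4L}+\frac{sI}{L-f}.\]
Since $s\le f/2$ and $K\ge4$, the last three terms are at most $I/2+6ms/K$.

The resulting state $\sigma'$ has the same job set as $\sigma^*_{t'}$.
Each machine ends with the type of its final visit, unless this visit is a non-initial anchor without a setup.
The type of such an anchor has no jobs left and contributes $0$ to $V_{t'}$ in both states.
By monotonicity, $V_{t'}(\sigma')\le V_{t'}(\sigma^*_{t'})$.
\end{proof}

\subsection{Competitiveness}\label{sec:comp}
Lemma~\ref{le:join} telescopes over the rounds.
It remains to show that the imbalance terms in the cost pay for the transfers.

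\begin{lemma}\label{le:flow}
\PLAN{} has maximum flow time $O(Kf+ns/(mK^2))$.
\end{lemma}
\begin{proof}
A transfer shortens a longest queue and lengthens a shortest one, each by an amount between $P-s\ge12L$ and $2P$.
The moved suffix has not been started, and no job is delayed.
Consider
\[\Psi=\min_{\mu\in\mathbb R}\sum_h\max\{|q_h-\mu|-2P,\,0\}.\]
The minimum is attained at some $\mu$ between the shortest and the longest queue length.
For this $\mu$, a transfer increases no term.
One of its two queues is at distance at least $4P$ from $\mu$, and its term drops by at least $12L$.
So each transfer lowers $\Psi$ by at least $12L$, and in particular every step terminates.
Adding the same amount to all $q_h$ does not change $\Psi$.
Hence appending the plan of round $i$ raises $\Psi$ by at most its imbalance $B_i$.

Fix a step $k$, and let $j\le k$ be the last step just before which some queue is empty.
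At that moment all queues are shorter than $8P$, and $\Psi=O(mL)$.
From step $j$ to step $k$ all queues drain at rate $1$.
Thus the setups added by transfers in these steps take total time at most
\[\frac{3s}{12L}\Bigl(O(mL)+\sum_{i=j}^kB_i\Bigr)=O(ms)+\sum_{i=j}^k\frac{sB_i}{4L}.\]
Let $\cost_i$ be the cost of the plan chosen in step $i$, and let $w$ be the total size of the jobs in plans $j,\dots,k$.
The total queue length $Q$ after step $k$ satisfies
\[Q\le O(mL)+w+\sum_{i=j}^k\cost_i-m(t_k-t_j).\]

Let $H=[t_j,t_{k+1})$, and let $N^*$ and $I$ be the number of setups and the idle time of \OPT{} in $H$.
The plan chosen by \PLAN{} also satisfies the inequality of Lemma~\ref{le:join}, since it minimizes the left side.
Summing over at most $|H|/(6L)$ rounds and using \eqref{eq:range} gives
\[\sum_{i=j}^k\cost_i\le O(mf)+sN^*+\frac I2+\frac{ms|H|}{KL}.\]
Up to jobs of total size $4mf$, the plans contain the jobs that \OPT{} starts in $H$.
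Hence $w+sN^*\le m|H|-I+O(mf)$.
As $|H|\le t_k-t_j+9L$, we obtain
\begin{equation}\label{eq:queue}
Q\le O(mL)-\frac I2+\frac{ms|H|}{KL}.
\end{equation}
\OPT{} spends at most $f$ on a job and its setup, so $m|H|\le nf+I$.
The last term of \eqref{eq:queue} is therefore at most $ns/K^2+I/2$, and $Q\le O(mL)+ns/K^2$.

A job in the plan of round $k$ is released no earlier than $t_k-f$.
It completes by time $t_k+12L+Q/m+8P$, which proves the lemma.
\end{proof}

\begin{theorem}\label{th:plan}
There is an $O((n/m)^{1/3})$-competitive clairvoyant algorithm.
\end{theorem}
\begin{proof}
We remove the parameters by doubling.
At time $t$, let $f(t)$ be the least power of two that is at least twice the optimum for the jobs released so far.
Let $K(t)$ be the least power of two that is at least $\max\{4,(n(t)/m)^{1/3}\}$.
Both functions are non-decreasing.
Group the jobs by the pair $(f,K)$ at their release time, and run a separate copy of \PLAN{} on each group.

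Group $g$ has at most $mK_g^3$ jobs.
By Lemma~\ref{le:flow} there is a constant $\kappa$ such that its copy achieves flow time at most $\kappa K_gf_g-s$.
We stop a copy when its jobs are done, after waiting at most $s$ for running setups.
If we delay copy $g$ by $\sum_{g'<g}\kappa K_{g'}f_{g'}$, no two copies overlap.
The product $K_gf_g$ at least doubles from one group to the next.
Hence $F\le2\kappa K_gf_g$ for the last group $g$, which is $O((n/m)^{1/3}F^*)$.
\end{proof}

We close the section with the matching lower bound.
It shows that the drift between the queues cannot be avoided.
The adversary starts $m$ streams of jobs and slightly prolongs those on which the algorithm is furthest behind.
The optimum knows this in advance and gives them to its machines that are ahead.
After $O(C)$ repetitions, an algorithm with $F\le C$ must spend $\Omega(m)$ time on rebalancing, and it can afford this only $O(C)$ times.

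\begin{theorem}\label{th:cllb}
Let $m\ge2$ and let $C\ge1$ be an integer.
For every clairvoyant algorithm there is an instance with $s=1$, $F^*\le3$ and $F>C$ that has at most $39mC^3$ unit jobs, all released before time $52C^3$.
In particular, the competitiveness is $\Omega((n/m)^{1/3})$.
For randomized algorithms against an oblivious adversary it is $\Omega((n/m)^{1/4})$.
\end{theorem}
\begin{proof}
There are $E=13C^2$ episodes of length $T=C+3$.
Episode $e$ starts at $b_e=(e-1)T$ and has $m$ new types.
Type $\tau$ releases one unit job at each of the $T-1+\xi_\tau$ times $b_e,b_e+1,\dots$, where $\xi_\tau\in\{-1,0,1\}$.
The signs are \emph{balanced}: each of $1$ and $-1$ occurs $\lfloor m/2\rfloor$ times.
They do not affect the releases up to time $b_e+C$.
Let $\ell_\tau$ be the time from $b_e$ until the algorithm first starts a job of $\tau$, or $C$ if that is smaller.
At time $b_e+C$, the adversary chooses balanced signs that maximize
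\[\Phi_e=\sum_\tau\xi_\tau\ell_\tau\in[0,mC/2].\]

In a reference schedule, $\lfloor m/2\rfloor$ machines begin their setup at $b_e+1$ and take the types with $\xi_\tau=-1$.
The others begin at $b_e$ and take the remaining types.
Then again $\lfloor m/2\rfloor$ machines are free at $b_{e+1}+1$ and the others at $b_{e+1}$.
Hence $F^*\le3$.

Suppose that $F\le C$.
Let $X$ be the algorithm's number of batches minus the number of types, and let $I$ be its idle time in $[0,ET+C]$.
The jobs and one setup per type take total time $mET$, so $X+I\le mC$.

Call a type \emph{whole} if it has only one batch.
For a whole type of episode $e$, this batch starts by $b_e+C$ and ends after $b_e+C$.
So the next batch on its machine does not belong to a whole type of episode $e$ or earlier.
If it belongs to a whole type $\tau'$ of episode $e+1$, we say that $\tau$ is \emph{linked} to $\tau'$.
Then
\begin{equation}\label{eq:link}
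\ell_{\tau'}=\ell_\tau+\xi_\tau+i_\tau,
\end{equation}
where $i_\tau$ is the machine's idle time between the starts of the two batches.

Let $U_e$ be the number of types of episode $e<E$ that are not linked.
In total, at most $X$ types are not whole, and at most $2X$ whole types are followed by a batch of such a type.
Any other type that is not linked is followed by a whole type of episode $e+2$ or later, or by nothing.
Its machine then idles for at least $2T-C-T-1\ge1$ between the start of this type and time $b_e+2T$.
Hence $\sum_eU_e\le3X+I\le3mC$.

Extend the links of episode $e$ to a bijection with the types of episode $e+1$, and carry the signs along.
This gives a balanced choice of signs for episode $e+1$.
By \eqref{eq:link},
\[\Phi_{e+1}\ge\Phi_e+2\lfloor m/2\rfloor-(C+1)U_e-\sum_{\tau\text{ linked}}i_\tau .\]
Summing over $e<E$ and using $2\lfloor m/2\rfloor\ge2m/3$ yields
\[8mC^2\le\tfrac23m(E-1)\le\tfrac12mC+3mC(C+1)+mC\le\tfrac{15}2mC^2,\]
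a contradiction.

For the randomized bound, take $E=48C^3+1$ and choose the balanced signs uniformly and independently in each episode.
The instance has $O(mC^4)$ jobs, and still $F^*\le3$.
Fix a deterministic algorithm and let $Y=\sum_{e<E}\Phi_e$.
The values $\ell_\tau$ of an episode do not depend on its signs.
So $Y$ is a sum of martingale differences bounded by $mC/2$, and $\mathbb E[Y^2]\le12m^2C^5$.

If $F\le C$, then \eqref{eq:link} gives $\ell_{\tau'}^2\ge(\ell_\tau+\xi_\tau)^2-2i_\tau$ for linked types.
For all types, $(\ell_\tau+\xi_\tau)^2\le(C+1)^2$.
Summing these inequalities over the episodes gives
\[\tfrac23m(E-1)+2Y\le mC^2+3mC(C+1)^2+2mC\le15mC^3,\]
and so $Y\le-8mC^3$.
By Chebyshev's inequality this has probability less than $1/4$.
Thus $\mathbb E[F]\ge3C/4$ for every deterministic algorithm.
By averaging, every randomized algorithm has an instance with $\mathbb E[F]\ge3C/4$.
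\end{proof}

\section{Speed Augmentation}\label{sec:speed}
The lower bounds use instances that keep all machines fully loaded.
Our analysis also shows how much a little spare capacity helps.
Suppose that the online algorithm executes jobs and setups at speed $1+\varepsilon$, where $0<\varepsilon\le1$, while the optimum has speed $1$.

\begin{corollary}
With speed $1+\varepsilon$ and no bound on $n$, the best clairvoyant competitiveness is $\Theta(1/\sqrt\varepsilon)$ for every $m\ge2$.
Every non-clairvoyant algorithm has competitiveness $\Omega(1/\varepsilon)$ for $m\ge3$.
\end{corollary}
\begin{proof}
Run \PLAN{} with $K=\max\{4,\lceil1/\sqrt\varepsilon\,\rceil\}$.
The queues now drain at rate $1+\varepsilon$, which subtracts $\varepsilon m(|H|-9L)$ from the right side of \eqref{eq:queue}.
The last term there is at most $m|H|/K^2\le\varepsilon m|H|$, so $Q=O(mL)$.
Doubling $f$ as in Theorem~\ref{th:plan} gives $F=O(KF^*)$.

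Conversely, take a $\rho$-competitive algorithm with speed $1+\varepsilon$.
An online algorithm with speed $1$ can do at time $(1+\varepsilon)t$ what the fast one does at time $t$.
If $F^*\le3$ and all jobs are released before time $R$, it achieves $F\le6\rho+\varepsilon R$.
Apply Theorem~\ref{th:cllb} or Theorem~\ref{th:nclb} with the largest $C$ such that $\varepsilon R\le C/2$.
If there is no such $C$, then $\varepsilon=\Omega(1)$ and the claims are trivial.
Otherwise $\rho\ge C/12$, where $C=\Theta(1/\sqrt\varepsilon)$ in the first case and $C=\Theta(1/\varepsilon)$ in the second.
\end{proof}

In summary, the optimal deterministic competitiveness on parallel machines has exponent $1/3$ with clairvoyance and, from three machines on, exponent $1/2$ without it.
For non-clairvoyant algorithms on exactly two machines, we have only shown that it lies between $\Omega(n^{1/3})$ and $O(n^{1/2})$.
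The optimal randomized bounds also remain open.
Finally, \PLAN{} finds its plans by exhaustive search and relies on a common setup time.
It would be interesting to know whether the exponent $1/3$ can be reached in polynomial time, or with type-dependent setup times.

\end{document}
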